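\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\sm}{\smallsetminus}
\newcommand{\sub}{\subseteq}
\newcommand{\es}{\emptyset}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathbb N}
\newcommand{\restate}[2]{\bigbreak\noindent{\bf Theorem~\ref{#1}.}\enspace{\em #2}\par\medbreak}

\title{Tame matroids without the maximality axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
On a countable ground set, tame matroids are described by Minty's two orthogonality axioms: the axiom asserting that maximal independent sets exist is redundant. It has been asked whether the same is true for uncountable ground sets.

We prove that it is, in every cardinality, provided that circuits and cocircuits can be kept apart by separations of finite order, if only in countably many pieces. This includes the countable case. It also covers tree-decompositions of finite adhesion into countable, finitary and cofinitary parts, and the cycles and cuts of an arbitrary graph with an arbitrary set of undominated ends. The question without any assumption about separations is left open.
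\end{abstract}

\section{Introduction}

Of the axioms for infinite matroids given in~\cite{axioms}, the one that is usually hardest to verify has no counterpart among the finite axioms:

\begin{itemize}
\item[\rm (IM)] Every independent subset of a set $X$ extends to a maximal independent subset of~$X$.
\end{itemize}

\noindent
If all circuits are finite, (IM) follows from Zorn's lemma. But once both circuits and cocircuits may be infinite, the union of a chain of independent sets can be dependent, and the intersection of a chain of spanning sets can fail to span.

A matroid is \emph{tame} if its circuits meet its cocircuits only finitely. Bowler and Carmesin~\cite{determinacy} discovered that for countable tame matroids (IM) need not be checked at all. It follows from two conditions on how circuits and cocircuits interact, which go back to Minty~\cite{Minty}. Problem~1.1 of the list~\cite{problems} asks whether their theorem holds for uncountable ground sets too.%
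   \footnote{That problem has a second version, in which tameness is replaced by two further axioms. We only consider the tame version.}

The countable proof decides the elements one at a time. Whenever it excludes an element from the base under construction it includes the rest of a circuit through that element, and dually. After $\omega$ steps every element has been dealt with. In an uncountable ground set this is no longer so, and the elements included on behalf of others may by then contain a circuit.

We shall keep the number of steps at~$\omega$, and deal with arbitrarily many elements in each step. The set of elements needed for one such step can be dependent, so we have to find a base for it. This will be easy, because the set can be ordered linearly in such a way that its circuits have greatest elements and its cocircuits have least elements. To obtain this order we need an assumption about separations, and so our result falls short of a full solution of the problem. However, the assumption is void for countable ground sets, and it places no bound on the size of the ground set, the circuits or the cocircuits.

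Earlier constructions of uncountable tame matroids that are neither finitary nor cofinitary proceed by gluing matroids along a tree~\cite{trees}, or concern the topological cycles of a graph~\cite{topcycles,display}. Our theorem needs no tree, no representation over a field, and no assumption that any set of ends is Borel.

We recall the axioms in Section~\ref{sec:axioms}, and state our results in Section~\ref{sec:results}. The main theorem is proved in Section~\ref{sec:proof}. In Section~\ref{sec:applications} we apply it to tree-decompositions and to graphs.

\section{Orthogonality systems}\label{sec:axioms}

Matroids are as in~\cite{axioms}. Thus, their independent sets form a non-empty family that is closed under taking subsets, satisfies~(IM), and is such that every non-maximal independent set can be augmented by an element of any maximal one. We write $X+e$ for $X\cup\{e\}$ and $X-e$ for $X\sm\{e\}$.

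Let $E$ be a set. Following~\cite{trees}, we call a pair $S=(\C,\D)$ of sets of subsets of~$E$ an \emph{orthogonality system} on~$E$ if it satisfies these three axioms:
\begin{itemize}
\item[\rm (O1)] $|C\cap D|\ne 1$ for all $C\in\C$ and $D\in\D$.
\item[\rm (O2)] Whenever $E$ is the disjoint union of sets $P$, $Q$ and~$\{e\}$, there is a $C\in\C$ with $e\in C\sub P+e$ or a $D\in\D$ with $e\in D\sub Q+e$.
\item[\rm (T)] $C\cap D$ is finite for all $C\in\C$ and $D\in\D$.
\end{itemize}
The \emph{dual} of~$S$ is $(\D,\C)$. We say that $S$ \emph{defines} the matroid~$M$ if $\C$ contains all the circuits of~$M$ and consists of unions of circuits, while $\D$ contains all the cocircuits of~$M$ and consists of unions of cocircuits.

\begin{theorem}[Bowler and Carmesin \cite{determinacy}]\label{countable}
Every orthogonality system on a countable set defines a matroid.
\end{theorem}

A subset of $E$ is \emph{independent} in~$S$ if it includes no non-empty element of~$\C$, and \emph{coindependent} if it includes no non-empty element of~$\D$. A set $X$ \emph{spans}~$e$ if $e\in X$ or there is a $C\in\C$ with $e\in C\sub X+e$. It spans a set~$Y$ if it spans every element of~$Y$. Note that an independent set $I$ spans $e\notin I$ if and only if $I+e$ is dependent.

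\begin{lemma}\label{span}
\begin{enumerate}[\rm (i)]
\item A set $X$ fails to span $e$ if and only if some $D\in\D$ contains $e$ and avoids~$X$.
\item If $X$ spans $Y$ and $Y$ spans~$e$, then $X$ spans~$e$.
\item A set $J$ is coindependent if and only if $E\sm J$ spans~$E$.
\end{enumerate}
\end{lemma}

\begin{proof}
The forward implication of (i) is (O2), and the backward implication follows from~(O1). If $X$ spans~$Y$ then, by~(i), every $D\in\D$ avoiding $X$ also avoids~$Y$. This gives~(ii). Assertion~(iii) is immediate from~(i).
\end{proof}

A \emph{base} of $S$ is an independent set $B$ with coindependent complement. By Lemma~\ref{span}\,(iii) and its dual, this means that $B$ spans~$E$ and that for every $e\in B$ there is a $D\in\D$ with $D\cap B=\{e\}$.

Given disjoint sets $Z,U\sub E$, the \emph{minor} $S(Z,U)$ is the pair
$$\big(\,\{\,C\cap U : C\in\C,\ C\sub Z\cup U\,\},\ \{\,D\cap U : D\in\D,\ D\cap Z=\es\,\}\,\big).$$
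So we contract~$Z$ and delete everything outside $Z\cup U$. Since $C\cap D\sub U$ for all $C$ and $D$ as above, and (O2) is clearly inherited, $S(Z,U)$ is an orthogonality system on~$U$. Minors of minors are minors, and the minors of the dual of~$S$ are the duals of the minors of~$S$.

\begin{lemma}\label{lift}
Let $B$ be a base of $S(Z,U)$. Then $Z\cup B$ spans~$U$, and for every $u\in B$ there is a $D\in\D$ with $D\cap(Z\cup B)=\{u\}$. If $Z$ is independent, then so is $Z\cup B$.
\end{lemma}

\begin{proof}
The first two assertions restate what it means that $B$ is a base. By the second of them and~(O1), every element of $\C$ included in $Z\cup B$ avoids~$B$.
\end{proof}

Our task thus reduces to finding bases; cf.\ \cite[Corollary~2.7]{trees}.

\begin{lemma}\label{reduction}
If every minor of $S$ has a base, then $S$ defines a matroid.
\end{lemma}

\begin{proof}
Let $I\sub X\sub E$ with $I$ independent. If $B$ is a base of $S(I,X\sm I)$, then $I\cup B$ is a maximal independent subset of~$X$, by Lemma~\ref{lift}. This proves~(IM). Now let $I$ be a non-maximal and $I'$ a maximal independent set. Then $I'$ spans~$E$ but $I$ does not. By Lemma~\ref{span}\,(ii) some $x\in I'$ is not spanned by~$I$, and $I+x$ is independent. So the independent sets of $S$ are those of a matroid~$M$.

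Every circuit of~$M$, being minimally dependent, lies in~$\C$. Given $e\in C\in\C$, any maximal independent subset $I$ of $C-e$ spans $C-e$, and hence spans~$e$. So $I+e$ includes a circuit of~$M$ through~$e$. Thus $C$ is a union of circuits, and spanning means the same in $S$ as in~$M$. By Lemma~\ref{span}\,(i), and the same fact for matroids, a set includes an element of~$\D$ through $e$ if and only if it includes a cocircuit of~$M$ through~$e$. Hence every cocircuit lies in~$\D$, and every element of $\D$ is a union of cocircuits.
\end{proof}

\section{Separating circuits from cocircuits}\label{sec:results}

In a finite matroid $N$ with ground set $F$ and rank function~$r$, the connectivity of a set $A$ is
$$\lambda_N(A)=r(F\cap A)+r(F\sm A)-r(F).$$
Bruhn and Wollan~\cite{BW} extend this notion to infinite matroids in terms of bases. As we do not yet know that bases exist, we use finite minors instead; these define matroids by Theorem~\ref{countable}. For $A\sub E$ let
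$$\lambda(A):=\sup\,\{\,\lambda_N(A) : N\text{ is defined by a finite minor of }S\,\}.$$
This function is the same for $S$ and its dual. Every $\lambda_N$ is symmetric, non-negative and submodular, so the sets $A$ with $\lambda(A)<\infty$ are closed under taking complements and finite unions.

Call two sets $X,Y\sub E$ \emph{finitely separated} if there is a set $A$ with $\lambda(A)<\infty$ such that $X\sm A$ and $Y\cap A$ are both finite. Our assumption will be this:

\begin{itemize}
\item[\rm (S)] Every $C\in\C$ is a countable union of sets each of which is finitely separated from every element of~$\D$. Dually, every $D\in\D$ is a countable union of sets each of which is finitely separated from every element of~$\C$.
\end{itemize}

\begin{theorem}\label{main}
Every orthogonality system that satisfies {\rm (S)} defines a matroid.
\end{theorem}

\noindent
We shall prove Theorem~\ref{main} in Section~\ref{sec:proof}.

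\medbreak

There are two quite different reasons for which (S) may hold. It holds if every element of $\C$ is finitely separated from every element of~$\D$; the orders of these separations need not be bounded. It also holds if all the elements of $\C$ and $\D$ are countable, because a singleton is finitely separated from any set. In particular, Theorem~\ref{main} contains Theorem~\ref{countable}.

Our first application combines the two. A \emph{tree-decomposition} of~$S$ is a rooted tree~$T$, of any size, that has the elements of $E$ among its leaves.%
   \footnote{A decomposition in which the nodes carry subsets of $E$ takes this form if we attach the elements of each subset to its node as new leaves.}
For a node $t$ let $E_t$ be the set of those $e\in E$ whose path to the root contains~$t$. The decomposition has \emph{finite adhesion} if $\lambda(E_t)<\infty$ for all~$t$. Call $t$ \emph{countable} if it has countably many children, \emph{finitary} if every $C\in\C$ meets $E_s$ for only finitely many children $s$ of~$t$, and \emph{cofinitary} if every $D\in\D$ does.

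\begin{theorem}\label{treedec}
If an orthogonality system has a tree-decomposition of finite adhesion each of whose nodes is countable, finitary or cofinitary, then it defines a matroid.
\end{theorem}

\noindent
Nothing is assumed here about how the elements of $\C$ and $\D$ behave at the ends of~$T$.

\medbreak

For our second application let $G$ be any simple graph. An end $\omega$ of~$G$ lies in the \emph{closure} of a vertex set~$X$ if, for every finite vertex set~$W$, the component $K(W,\omega)$ of $G-W$ in which the rays of $\omega$ have their tails meets~$X$. The end is \emph{undominated} if there is no vertex $v$ such that it lies in the closure of the neighbourhood~$N(v)$. We write $\delta(X)$ for the set of edges with exactly one endvertex in~$X$, and $V(F)$ for the set of endvertices of the edges in a set~$F$.

Given a set $\Psi$ of ends, let $\D_\Psi$ be the set of all cuts $D=\delta(X)$ such that no end in $\Psi$ lies in the closure of~$V(D)$. Let $\C_\Psi$ consist of the edge sets that meet every cut in $\D_\Psi$ in a finite and even number of edges. These two sets satisfy (O1) and~(T) by definition. Even for locally finite~$G$, whether such systems give a matroid depends on the determinacy of certain games~\cite{determinacy}. But in no cardinality is there an obstruction beyond~(O2):

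\begin{theorem}\label{graphs}
Let $G$ be any simple graph, and let $\Psi$ be any set of undominated ends of~$G$. Then $(\C_\Psi,\D_\Psi)$ defines a matroid if and only if it satisfies~{\rm (O2)}.
\end{theorem}

\noindent
Theorems \ref{treedec} and~\ref{graphs} will be proved in Section~\ref{sec:applications}.

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Throughout this section, $S=(\C,\D)$ is an orthogonality system on~$E$.

Call a set $X\sub E$ \emph{orderable} if it has a linear order in which, for all $C\in\C$ and $D\in\D$, every non-empty subset of $C\cap X$ has a greatest element and every non-empty subset of $D\cap X$ has a least element. Subsets of orderable sets are orderable. Reversing the order shows that the notion is self-dual. By~(T), every $C\in\C$ is orderable: take the reverse of any well-order.

For a well-order, the construction in our first lemma is the greedy algorithm. For the reverse of a well-order, it is the way in which Bruhn and Diestel~\cite{BD} find bases for thin families of functions.

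\begin{lemma}\label{greedy}
If $U$ is orderable, then every minor $S(Z,U)$ has a base.
\end{lemma}

\begin{proof}
An order witnessing that $U$ is orderable in $S$ does so in the minor too, so we may assume that $U=E$ and $Z=\es$. Let $B$ be the set of those $e$ that are not spanned by $\{\,x : x<e\,\}$. The greatest element of a non-empty $C\in\C$ is spanned by smaller elements, so $C\not\sub B$. The least element of a non-empty $D\in\D$ is not spanned by smaller elements, by Lemma~\ref{span}\,(i), so $D$ meets~$B$. Hence $B$ is independent and $E\sm B$ is coindependent.
\end{proof}

Let us say that a set $A$ \emph{splits} a set $Y$ if both $Y\cap A$ and $Y\sm A$ are non-empty.

\begin{lemma}\label{triangular}
Let $C_1,\dots,C_n\in\C$ and $D_1,\dots,D_n\in\D$ be such that $C_i\cap D_j=\es$ whenever $i<j$. If each $C_i\cap D_i$ has exactly two elements and is split by~$A$, then $\lambda(A)\ge n$.
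\end{lemma}

\begin{proof}
The set $F:=\bigcup_{i,j}(C_i\cap D_j)$ is finite, and $Z:=\bigcup_i C_i\sm F$ avoids every~$D_j$. Let $N$ be the matroid defined by $S(Z,F)$, and replace the $C_i$ and $D_j$ by their intersections with~$F$. They are then unions of circuits and unions of cocircuits of~$N$, respectively, with the same intersections $C_i\cap D_j$ as before. We show by induction on $n$ that, in any finite matroid~$N$, the existence of such sets implies $\lambda_N(A)\ge n$. We may assume that $A\sub F$ and $n\ge1$.

Put $X:=C_1$ and $A':=F\sm A$. The sets $D_j$ with $j>1$ avoid~$X$, so they are unions of cocircuits of~$N/X$. The sets $C_j\sm X$ are unions of circuits of~$N/X$. Hence $\lambda_{N/X}(A)\ge n-1$ by the induction hypothesis. By submodularity,
\begin{align*}
\lambda_{N/X}(A) &= r(A\cup X)+r(A'\cup X)-r(X)-r(F)\\
 &\le \lambda_N(A)-\big(r(A\cap X)+r(A'\cap X)-r(X)\big).
\end{align*}
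A circuit in $X$ through one element of $C_1\cap D_1$ also contains the other, since it cannot meet $D_1$ just once. This circuit is split by~$A$. So $A\cap X$ is not a separator of~$N|X$, and the term in brackets is at least~1.
\end{proof}

Next we show how to span many elements at once. We choose circuits for them one after the other, each time adding only what is needed. We do not claim that the union of the sets added is independent. What we gain instead is that each set stays close to the element for which it was chosen.

\begin{lemma}\label{private}
Let $I,J\sub E$ be disjoint, with $J$ coindependent, and let $F\sub J$. Then there are disjoint sets $P_f\sub E\sm(I\cup J)$ and sets $C_f\in\C$, for $f\in F$, such that
\begin{enumerate}[\rm (i)]
\item $P_f+f\,\sub\, C_f\,\sub\, I\cup\bigcup_{g\in F}P_g\cup\{f\}$ for every $f\in F$;
\item every set $A$ with $\lambda(A)<\infty$ splits $P_f+f$ for only finitely many $f\in F$.
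\end{enumerate}
\end{lemma}

\begin{proof}
Well-order~$F$. Let $f\in F$, assume that $P_g$ has been defined for all $g<f$, and put $Z_f:=I\cup\bigcup_{g<f}P_g$. By Lemma~\ref{span}\,(iii) there is a $C\in\C$ with $C\cap J=\{f\}$. The set $(C-f)\sm Z_f$ is orderable, so by Lemma~\ref{greedy} the minor $S(Z_f,(C-f)\sm Z_f)$ has a base~$B_f$. Then $Z_f\cup B_f$ spans $C-f$, and hence spans~$f$. Choose $C_f\in\C$ with $f\in C_f\sub (Z_f\cup B_f)+f$, and let $P_f:=C_f\cap B_f$. These sets are disjoint, avoid $I\cup J$, and satisfy~(i).

Suppose that $A$ splits $P_f+f$. Pick $u\in P_f$ so that $A$ splits $\{u,f\}$. By Lemma~\ref{lift} there is a $D_f\in\D$ with $D_f\cap(Z_f\cup B_f)=\{u\}$, and (O1) gives $C_f\cap D_f=\{u,f\}$. For $g<f$ we have $C_g\sub Z_f+g$, so $C_g\cap D_f=\es$, again by~(O1). By Lemma~\ref{triangular} there are at most $\lambda(A)$ such elements~$f$.
\end{proof}

Repeated use of Lemma~\ref{private} and its dual will produce a tree, in which the children of $f$ are the elements of~$P_f$. Our next lemma orders such trees. For a node $y$ of a rooted tree $T$ we write $T_y$ for the set consisting of $y$ and its descendants.

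\begin{lemma}\label{lex}
Let $T$ be a rooted tree of finite height with vertex set $X\sub E$. Suppose that every node $x$ satisfies at least one of the following:
\begin{enumerate}[\rm (a)]
\item every $D\in\D$ meets $T_y$ for only finitely many children $y$ of~$x$;
\item every $C\in\C$ meets $T_y$ for only finitely many children $y$ of~$x$.
\end{enumerate}
Then $X$ is orderable.
\end{lemma}

\begin{proof}
By induction on the height we may assume that, for each child $y$ of the root~$x$, we have an order witnessing that $T_y$ is orderable. By duality we may assume that $x$ satisfies~(a). Order the children of $x$ by the reverse of a well-order, arrange the ordered sets $T_y$ accordingly, and put $x$ before them all.

Let $Y$ be a non-empty subset of $C\cap X$, where $C\in\C$. Unless $Y=\{x\}$ there is a greatest child $y$ for which $T_y$ meets~$Y$, and the greatest element of $Y\cap T_y$ is that of~$Y$. Now let $Y$ be a non-empty subset of $D\cap X$, where $D\in\D$. If $x\in Y$ then $x$ is its least element. If not, then by~(a) there is a least child $y$ for which $T_y$ meets~$Y$, and the least element of $Y\cap T_y$ is that of~$Y$.
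\end{proof}

Given disjoint sets $I,J\sub E$, call $f\in J$ \emph{settled} in $(I,J)$ if there is a $C\in\C$ with $f\in C\sub I+f$. Dually, call $e\in I$ \emph{settled} if there is a $D\in\D$ with $e\in D\sub J+e$. Settled elements stay settled when $I$ and $J$ are enlarged. The pair $(I,J)$ is \emph{closed} if all the elements of $I\cup J$ are settled. The alternation between circuits and cocircuits in the following proof is that of Bowler and Carmesin's proof of Theorem~\ref{countable}.

\begin{lemma}\label{closed}
If $S$ satisfies {\rm (S)} and $e\in E$, then there is a closed pair $(I,J)$ with $e\in I\cup J$.
\end{lemma}

\begin{proof}
For every element of $\C$, and for every element of $\D$, fix a sequence of sets as provided by~(S), indexed by~$\N$. Call these sets its \emph{pieces}.

We shall construct independent sets $I_0\sub I_1\sub\dots$ and coindependent sets $J_0\sub J_1\sub\dots$ with $I_n\cap J_n=\es$, together with nested trees $T^n$ on $I_n\cup J_n$ that have root~$e$ and height at most~$n$. Every node will receive a \emph{label} in~$\N$ when it is added. It will be \emph{treated} in one later step, and only in that step will it acquire children.

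By~(O1), the set $\{e\}$ is independent or coindependent. Accordingly, let $(I_0,J_0)$ be $(\{e\},\es)$ or $(\es,\{e\})$. Give $e$ the label~0.

Let $n\ge1$ be odd. In step~$n$ we treat the set $F$ of all the elements of $J_{n-1}$ that have a label at most~$n$ and have not been treated before. Apply Lemma~\ref{private} to $I_{n-1}$, $J_{n-1}$ and~$F$. Form $T^n$ from $T^{n-1}$ by making the elements of $P_f$ the children of~$f$, for all $f\in F$. Label each $u\in P_f$ with the index of a piece of $C_f$ that contains it. For even $n$ we do the same in the dual of~$S$, exchanging the roles of $I_{n-1}$ and~$J_{n-1}$. Before we define $I_n$ and~$J_n$, let us prove the following:
\begin{equation}\label{claim}
\text{\em The vertex set of $T^n$ is orderable.}
\end{equation}

We apply Lemma~\ref{lex} to $T:=T^n$. Nodes without children satisfy its assumption trivially, so let $x$ be a node that has been treated. By duality we may assume that this happened in an odd step, so that the children of $x$ lie in $C_x\in\C$. We show that $x$ satisfies~(a).

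If not, there is a $D\in\D$ that meets $T_y$ for infinitely many children $y$ of~$x$. Only finitely many of these lie in~$D$ themselves, by~(T). The others have children, so they have been treated, and their labels are at most~$n$. Hence infinitely many of them lie in the same piece $Y$ of~$C_x$. Choose $A$ with $\lambda(A)<\infty$ so that $Y\sm A$ and $D\cap A$ are finite. As the sets $T_y$ are disjoint, there are infinitely many children $y\in A$ of~$x$ for which $T_y$ contains an element of $D\sm A$. On the path in $T$ from $y$ to this element we find a node $f\in A$ with a child outside~$A$. These nodes $f$ are distinct for distinct~$y$, so infinitely many of them were treated in the same one of the steps $1,\dots,n$. This contradicts Lemma~\ref{private}\,(ii), or its dual, and completes the proof of~\eqref{claim}.

We now finish step~$n$, again for odd~$n$; the even case is dual. By~\eqref{claim}, the set $U:=\bigcup_{f\in F}P_f$ is orderable. So by Lemma~\ref{greedy} the minor $S(I_{n-1},U)$ has a base~$B$. Put
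$$I_n:=I_{n-1}\cup B\qquad\text{and}\qquad J_n:=J_{n-1}\cup(U\sm B).$$
By Lemma~\ref{lift}, the set $I_n$ is independent and spans~$U$. Hence $E\sm J_n$ spans $E\sm J_{n-1}$, and $J_n$ is coindependent by Lemma~\ref{span}\,(ii) and~(iii). Moreover, $I_{n-1}\cup U$ spans~$F$, by Lemma~\ref{private}\,(i). So $I_n$ spans~$F$ too, which means that every element treated in step~$n$ is settled in $(I_n,J_n)$.

Finally, let $I:=\bigcup_n I_n$ and $J:=\bigcup_n J_n$. These sets are disjoint. Every element of $I\cup J$ is treated at some point, so $(I,J)$ is closed.
\end{proof}

It is now easy to complete the proof of our theorem:

\restate{main}{Every orthogonality system that satisfies {\rm (S)} defines a matroid.}

\begin{proof}
Let $S$ satisfy~(S). The finite minors of a minor of $S$ are minors of~$S$, so passing to a minor does not increase~$\lambda$. Hence every minor of $S$ satisfies~(S). By Lemma~\ref{reduction}, it therefore suffices to show that every system $S$ satisfying (S) has a base.

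Order the closed pairs by inclusion in both coordinates. The union of a chain of closed pairs is closed, so by Zorn's lemma there is a maximal closed pair~$(I,J)$. Suppose that $U:=E\sm(I\cup J)$ is non-empty. By Lemma~\ref{closed}, the minor $S(I,U)$ has a closed pair $(I',J')\ne(\es,\es)$. By the definition of that minor, $(I\cup I',J\cup J')$ is closed in~$S$, contradicting the choice of $(I,J)$. So $I\cup J=E$. As $(I,J)$ is closed, $I$ is a base.
\end{proof}

\section{Tree-decompositions and graphs}\label{sec:applications}

It remains to verify (S) in the two situations described in Section~\ref{sec:results}.

\restate{treedec}{If an orthogonality system has a tree-decomposition of finite adhesion each of whose nodes is countable, finitary or cofinitary, then it defines a matroid.}

\begin{proof}
The assumption is self-dual, so by Theorem~\ref{main} it suffices to prove the first half of~(S). Number the children of each countable node with distinct elements of~$\N$, and give the children of all other nodes the number~0. The \emph{address} of $e\in E$ is the finite sequence of numbers along the path from the root to~$e$. There are only countably many addresses. So let $Y$ be the set of all the elements of some $C\in\C$ that have a given address, of length~$k$ say. We show that $Y$ is finitely separated from any given $D\in\D$.

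For every node $t$ at distance at most $k$ from the root we shall find a set $A_t\sub E_t$ such that $\lambda(A_t)$, $(Y\cap E_t)\sm A_t$ and $D\cap A_t$ are all finite. For the root, this is our assertion. If $t$ is a leaf or has distance~$k$ from the root, then $|Y\cap E_t|\le1$ and we take $A_t:=\es$. Now let $t$ be any other such node, and assume that $A_s$ has been defined for all its children~$s$.

If $t$ is countable or finitary, then $Y$ meets $E_s$ for only finitely many children~$s$. Let $A_t$ be the union of the corresponding sets~$A_s$. Otherwise $t$ is cofinitary, and the set $R$ of children $s$ for which $D$ meets $E_s$ is finite. Then
$$A_t:=\Big(E_t\sm\bigcup_{s\in R}E_s\Big)\cup\bigcup_{s\in R}A_s$$
is as required.
\end{proof}

\restate{graphs}{Let $G$ be any simple graph, and let $\Psi$ be any set of undominated ends of~$G$. Then $(\C_\Psi,\D_\Psi)$ defines a matroid if and only if it satisfies~{\rm (O2)}.}

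\begin{proof}
The circuits and cocircuits of any matroid satisfy~(O2). Conversely, assume~(O2), so that $S:=(\C_\Psi,\D_\Psi)$ is an orthogonality system. We begin with the following claim:
\begin{equation}\label{sep}
\begin{minipage}[c]{0.8\textwidth}\em
Let $W$ be a finite set of vertices, let $H$ be the vertex set of a union of components of $G-W$, and let $A$ be the set of edges with an endvertex in~$H$. Then $\lambda(A)\le|W|$.
\end{minipage}
\end{equation}
Let $N$ be the matroid defined by a finite minor $(\C',\D')=S(Z,F)$. Both $\C'$ and $\D'$ are closed under symmetric differences, and their elements meet evenly. As they contain the circuits and the cocircuits of~$N$, respectively, $N$ is binary with cocycle space~$\D'$. Hence $\lambda_N(A)$ is the codimension in $\D'$ of the subspace $\{\,D\in\D' : D\cap A\in\D'\,\}$.

The vertex sets $X$ for which $\delta(X)$ lies in $\D_\Psi$ and avoids $Z$ form a vector space over~$\mathbb F_2$, which $X\mapsto\delta(X)\cap F$ maps onto~$\D'$. Those with $X\cap W=\es$ form a subspace of codimension at most~$|W|$. For these we have $\delta(X)\cap A=\delta(X\cap H)$, which again lies in $\D_\Psi$ and avoids~$Z$. This proves~\eqref{sep}.

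Now let $C\in\C_\Psi$ and $D\in\D_\Psi$. By Theorem~\ref{main}, it suffices to show that they are finitely separated. Assume first that some finite vertex set $W$ meets every $V(C)$--$V(D)$ path in~$G$. Let $H$ be the vertex set of the union of the components of $G-W$ that meet~$V(C)$, and define $A$ as in~\eqref{sep}. Then $D\cap A=\es$. The edges in $C\sm A$ have both endvertices in~$W$, so there are only finitely many, and we are done.

If there is no such~$W$, then $G$ contains infinitely many disjoint $V(C)$--$V(D)$ paths. Let $X$ be the set of their endvertices in~$V(C)$, and let $\omega\in\Psi$. There is a finite set $W$ such that $K(W,\omega)$ avoids~$V(D)$. Each of our paths that starts in $K(W,\omega)$ meets~$W$, so by enlarging $W$ we can make $K(W,\omega)$ avoid~$X$. Then every neighbour of $X$ in $K(W,\omega)$ is a neighbour of the finite set $X\cap W$. Since $\omega$ is undominated, a further enlargement of $W$ makes $K(W,\omega)$ avoid $X$ and all its neighbours. Hence $\delta(X')\in\D_\Psi$ for every $X'\sub X$.

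In particular, each vertex in $X$ is incident with only finitely many edges of~$C$. We can thus choose an infinite set $X'\sub X$ no two of whose vertices are joined by an edge of~$C$. But then $C\cap\delta(X')$ is infinite, contradicting the definition of~$\C_\Psi$.
\end{proof}

Assumption (S) was used only in the proof of~\eqref{claim}, and we do not claim that it is necessary. What is left of the original question is the following:

\begin{problem}
Must an orthogonality system that violates {\rm (S)} have a base?
\end{problem}

\end{document}
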